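\documentclass[11pt, a4paper, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,tikz-cd}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{itheorem}{Theorem}
\newtheorem{icorollary}[itheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{cons}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{idefinition}[itheorem]{Definition}

\newcommand{\M}{\mathcal M^{\mathrm{or}}_{\mathrm{FG}}}
\newcommand{\Q}{\mathcal Q}
\newcommand{\C}{\mathcal C}
\newcommand{\sO}{\mathcal O}
\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}
\newcommand{\sP}{\mathscr P}
\newcommand{\sE}{\mathscr E}
\newcommand{\sT}{\mathscr T}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\MP}{\mathrm{MP}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\N}{\mathbf N}
\newcommand{\dd}{\mathfrak d}
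\newcommand{\ot}{\otimes}
\newcommand{\PrL}{\mathcal P\mathrm r^{\mathrm L}}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\IndCoh}{IndCoh}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Tow}{Tow}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{\underline{Hom}}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\id}{id}

\title[Oriented formal groups and quasi-coherent sheaves]{Moduli stack of oriented formal groups\\ and its quasi-coherent sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gregoric identified spectra with certain ind-coherent sheaves on the moduli stack $\M$ of oriented formal groups. We describe the whole $\infty$-category $\QCoh(\M)$, with no restriction on height or connectivity. It is generated by vector bundles of countable rank, but not by the structure sheaf: the least size of a generator is exactly the dominating number $\dd$. In particular, there are non-zero sheaves without global sections, and vector bundles which cannot be built from spectra. We then identify the countable sheaves with Cauchy towers of countable spectra modulo null towers. This gives a universal property of $\QCoh(\M)$ in terms of the Adams--Novikov filtration alone.
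\end{abstract}

\maketitle

\section*{Introduction}

This paper determines how quasi-coherent sheaves on the moduli stack of oriented formal groups differ from spectra. Write $\M$ for this non-connective spectral stack, $\sO$ for its structure sheaf, $\Gamma$ for global sections, and $S$ for the sphere spectrum. Our starting point is the following result.

\begin{itheorem}[Gregoric, \cite{G1}]\label{old}
The stack $\M$ is geometric, with a flat cover $f:\Spec(\MP)\to\M$ by periodic complex bordism. Its underlying ordinary stack is the moduli stack of formal groups, and its descent spectral sequence is the Adams--Novikov spectral sequence. Moreover $\Gamma(\sO)\simeq S$ and $\IndCoh(\M)\simeq\Sp$.
\end{itheorem}

Here $\IndCoh(\M)$ is by definition the ind-completion of the thick subcategory generated by $\sO$. The last equivalence therefore says nothing about sheaves outside that subcategory. It cannot hold for $\QCoh(\M)$ as it stands, because $X\mapsto\sO\ot X$ annihilates the $\MU$-acyclic spectra. One might hope that this is the only defect, so that $\QCoh(\M)$ is a localization of $\Sp$, as happens at bounded height. At the least, one might hope that $\sO$ generates $\QCoh(\M)$.

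We show that even the weaker hope is false, measure the failure exactly, and give a description which does hold for the entire category. This takes two definitions.

\begin{idefinition}
The \textit{size} of a quasi-coherent sheaf $\sF$ on $\M$ is the cardinality of $\pi_*(f^*\sF)$, rounded up to $\aleph_0$. Sheaves of size $\aleph_0$ are \textit{countable}, as are spectra with countable homotopy groups. We call $\sF$ a \textit{vector bundle} if $f^*\sF$ is a direct sum of copies of $\MP$.
\end{idefinition}

Recall that the \textit{dominating number} $\dd$ is the least cardinality of a set of functions $\N\to\N$ such that every function $\N\to\N$ is bounded above by one of them. It makes no difference whether the bound is required everywhere or only eventually, and $\aleph_1\le\dd\le2^{\aleph_0}$; see \cite[Section 2]{Blass}.

Let $I=\fib(S\to\MU)$. A map $W\to S$ has \textit{Adams--Novikov filtration $\ge s$} if it lifts to $I^{\ot s}$.

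\begin{idefinition}\label{koszul}
Let $x_i:W_i\to S$, for $i\ge0$, be maps from finite spectra of Adams--Novikov filtration $\ge s_i$, where $s_i\ge1$ and $s_i\to\infty$. The associated \textit{Koszul spectrum} is
$$Z=\varinjlim_r\ \cofib(x_0)\ot\cdots\ot\cofib(x_r),$$
with its evident unit $\eta:S\to Z$. Let $\C$ be a stable $\infty$-category with countable colimits, and let $X=(\cdots\to X_1\to X_0)$ be a tower in $\C$, viewed as a pro-object.
\begin{itemize}
\item $X$ is \textit{null} if $\eta:X\to Z\ot X$ is zero for some Koszul spectrum $Z$.
\item $X$ is \textit{Cauchy} if $\eta:X\to Z\ot X$ factors through a constant pro-object for some Koszul spectrum $Z$.
\end{itemize}
A presentable stable $\infty$-category is \textit{Koszul complete} if
\begin{enumerate}[label=(C\arabic*)]
\item every null tower has limit zero, and
\item for every Cauchy tower $X$, the cofiber of $\varprojlim X\to X$ is null.
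\end{enumerate}
\end{idefinition}

\begin{itheorem}[Theorems \ref{upper}, \ref{lower}, \ref{model} and \ref{universal}]\label{main}
The following hold for quasi-coherent sheaves on $\M$.
\begin{enumerate}[label=(\roman*)]
\item There is a family of $\dd$ vector bundles of countable rank such that every sheaf receives a map, surjective on homotopy sheaves, from a direct sum of their shifts.
\item Let $\sF$ have size $<\dd$ and let $p$ be a prime. There is a sheaf $\sG$ with $\map(\sF,\sG)\simeq0$ which admits a map $\sG\to\sO/p$ that is surjective on homotopy sheaves. Hence the least size of a generator of $\QCoh(\M)$ is exactly $\dd$.
\item The functor $X\mapsto\varprojlim_n\sO\ot X_n$ induces an equivalence
$$\frac{\{\text{Cauchy towers of countable spectra}\}}{\{\text{null towers}\}}\ \simeq\ \{\text{countable sheaves}\}.$$
The $\infty$-category $\QCoh(\M)$ is the $\aleph_1$-ind-completion of this Verdier quotient.
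\item A presentable stable $\infty$-category $\C$ admits a $\QCoh(\M)$-module structure if and only if it is Koszul complete. The structure is then essentially unique, and evaluation at $\sO$ is an equivalence $\Fun^{\mathrm L}(\QCoh(\M),\C)\simeq\C$.
\end{enumerate}
\end{itheorem}

By Theorem \ref{old}, $\IndCoh(\M)$ is the free presentable stable $\infty$-category on one object. Part (iv) says that $\QCoh(\M)$ is the free Koszul complete one.

\begin{proof}[Sketch of proof]
We write $\QCoh(\M)$ as the limit of the module categories over the stages $A_n$ of the Adams--Novikov tower. A sequence of spectra then has a colimit in $\QCoh(\M)$ even if its transition maps exist only over $A_n$, with $n$ tending to infinity. This produces a sheaf $\sP$ dual to each Koszul spectrum $Z$, and such sheaves give (i).

The pairing between $\sP$ and $Z$ shows that $\Hom(Z,\sO/p)$ is never zero. However, there are no non-zero maps from $\MU$ to $S/p$. If $Z$ grows fast enough compared with $\sF$, it follows that $\sF$ has no non-zero maps to $\Hom(Z,\sO/p)$. This gives (ii).

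Finally, every countable sheaf comes from a spectrum after tensoring with a suitable Koszul spectrum, and a similar statement holds for maps and homotopies. Iterating this resolves countable sheaves by towers of spectra, which gives (iii). Part (iv) follows because a tower $X$ acts on a Koszul complete category by $c\mapsto\varprojlim X_n\ot c$.
\end{proof}

\begin{icorollary}[Corollaries \ref{noneffective} and \ref{nondualizable}]
The functor $\Gamma$ is not conservative. Some vector bundle of countable rank lies outside the localizing subcategory generated by $\sO$, so that descent along $S\to\MP$ is not effective even for free modules. The $\infty$-category $\QCoh(\M)$ is not dualizable.
\end{icorollary}

Infinite rank is necessary here, by Proposition \ref{bounded}. Part (ii) also shows that the existence of a generator of size $\aleph_1$ is independent of the usual axioms of set theory.

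\subsection*{Relationship to prior work}
On the locus of height $\le n$ at a prime, quasi-coherent sheaves are the $L_n$-local spectra \cite[Theorem 2]{G2}; see also \cite[Section 10]{Mathew}. Extending work of Mathew and Meier \cite{MM}, Balderrama, Davies and Linskens \cite[Theorems A and B]{BDL} prove that the structure sheaf is a compact generator for stacks of bounded height which are quasi-affine over $\M$. They prove the same for $\Spec(R)\times\M$ when $R$ is $\MU$-nilpotent. They also note that $\Gamma$ is not an equivalence on $\M$ itself, which does not decide whether it is conservative. These are the closest results we know. For failures of compact generation on ordinary stacks, see \cite{HNR}.

Sections 1.1 and 1.2 consist of standard descent arguments in the style of \cite{Bousfield}, \cite{Mathew} and \cite{MNN}. Completing a triangulated category by Cauchy sequences is an idea of Krause \cite{Krause} and Neeman \cite{Neeman}, although their Cauchy conditions differ from ours. The factorization \eqref{sandwich} is modeled on the trace-class maps of Clausen and Scholze \cite{CS}. The proof of Theorem \ref{model} follows the pattern of Waldhausen's approximation theorem \cite{Waldhausen}.

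\subsection*{Conventions}
We abbreviate $\Q=\QCoh(\M)$ and call its objects sheaves. We take $\MP$ to be the Thom spectrum, which is an $\mathbb E_\infty$-algebra over $\MU$. From \cite[Sections 2.3 and 2.4]{G1} we use the equivalence $\Q\simeq\Tot(\Mod_{\MP^{\ot\bullet+1}})$. In particular, $f^*$ is conservative. Mapping spectra are denoted $\map$, and $DK$ is the dual of a finite spectrum $K$. A family of sheaves \textit{generates} if the only $\sG$ with $\map(\sF,\sG)\simeq0$ for all members $\sF$ is zero. Equivalently, it generates $\Q$ under colimits and shifts.

\section{Sheaves and the Adams--Novikov tower}

We first replace the cosimplicial presentation of $\Q$ by a sequential one. This lets us construct sheaves without supplying higher coherences.

\subsection{The tower}
For $n\ge0$, put
$$A_n=\Tot_{2n}(\MU^{\ot\bullet+1}),\qquad I_n=I^{\ot(2n+1)}.$$
The $A_n$ form a tower of $\mathbb E_\infty$-rings with $A_0=\MU$. By \cite[Proposition 2.14]{MNN}, the fibers of the units $S\to A_n$ form the tower $(I_n)$. Thus $A_n$ has a finite filtration with layers $I^{\ot j}\ot\MU$ for $0\le j\le2n$, and
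$$A_n/S\simeq\Sigma^{-2n}(\MU/S)^{\ot(2n+1)}.$$
It follows that $A_n$ is obtained from $S$ by attaching cells of positive even dimension, finitely many in each dimension. Fix such a cell structure and write $A_n^{(k)}$ for the $k$-skeleton, where $k\ge0$.

\begin{lemma}\label{two units}
Let $n'\ge2n+1$.
\begin{enumerate}[label=(\alph*)]
\item The composite $I_{n'}\to I_n\to A_n\ot I_n$ is zero.
\item The two composites $A_{n'}\to A_n\rightrightarrows A_n\ot A_n$ are homotopic maps of spectra.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $I_{n'}\to I_n$ factors through the map $I_n\ot I_n\to S\ot I_n$, and $I_n\to S\to A_n$ is zero. This gives (a).

The difference of the two maps $A_n\to A_n\ot A_n$ vanishes on $S$, so it factors through $\Sigma I_n$. Its target is an $A_n$-module, so it factors further through $A_n\ot\Sigma I_n$. Since $A_{n'}\to A_n\to\Sigma I_n$ factors through $\Sigma I_{n'}$, part (b) follows from (a).
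\end{proof}

For a sheaf $\sF$, define its \textit{components} to be the $A_n$-modules $\sF_n=\Gamma(A_n\ot\sF)$.

\begin{prop}\label{tower}
Taking components is a symmetric monoidal equivalence $\Q\simeq\varprojlim_n\Mod_{A_n}$. It has the following properties.
\begin{enumerate}[label=(\alph*)]
\item We have $(\sO\ot X)_n\simeq A_n\ot X$, $\ A_n\ot\sF\simeq\sO\ot\sF_n$, and $\Gamma(\sF)\simeq\varprojlim\sF_n$.
\item We have $f^*\sF\simeq\MP\ot_{\MU}\sF_0$. The spectrum $\sF_n$ has a finite filtration with layers $I^{\ot j}\ot\sF_0$ for $0\le j\le2n$.
\item The canonical map $A_n\ot\sF_{n+1}\to\sF_n$ has an $A_n$-linear section $\sigma_n$.
\end{enumerate}
\end{prop}

\begin{proof}
The map $f$ is affine, and the fiber product of $f$ with itself is $\Spec(\MP\ot\MP)$. By base change, $f^*f_*N\simeq\MP\ot N$ for every $\MP$-module $N$. This says that the counit $\sO\ot N=\sO\ot\Gamma(f_*N)\to f_*N$ is an equivalence. The triangle identity shows that the unit $N\to\Gamma(\sO\ot N)$ is an equivalence too. The projection formula gives $\MP\ot\sF\simeq f_*f^*\sF$.

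Consider the spectra $R$ such that the unit is an equivalence at every $R\ot X$ and the counit is an equivalence at every $R\ot\sF$. They form a thick ideal. It contains $\MP$, hence $\MU$, hence $A_n$. Every $A_n$-module $N$, in $\Sp$ or in $\Q$, has underlying object a retract of $A_n\ot N$. Therefore $\sO\ot-$ and $\Gamma$ induce inverse equivalences $\Mod_{A_n}\simeq\Mod_{A_n}(\Q)$.

It remains to identify $\Q$ with
$$\varprojlim_n\Mod_{A_n}(\Q)\simeq\Tot\Big(\varprojlim_n\Mod_{A_n\ot\MP^{\ot\bullet+1}}\Big).$$
Let $R$ be an $\mathbb E_\infty$-algebra over $\MU$. Then $R\to R\ot\MU^{\ot\bullet+1}$ is a split cosimplicial $\mathbb E_\infty$-ring, so it remains a limit diagram in $\Pro(\mathrm{CAlg})$. That is, the tower of $\mathbb E_\infty$-rings $(A_n\ot R)$ is pro-constant with value $R$. Hence $\varprojlim_n\Mod_{A_n\ot R}\simeq\Mod_R$, and the equivalence follows.

Part (a) is now clear. For (b), apply $\Gamma$ to $\MP\ot\sF\simeq\MP\ot_{\MU}(\sO\ot\sF_0)$ and to the filtration of $A_n\ot\sF$. For (c), put $A=A_{n+1}$. The action map $A\ot(A\ot\sF)\to A\ot\sF$ has an $A$-linear section, given by inserting the unit in the middle. So $A\ot\sF_{n+1}\to\sF_{n+1}$ has an $A$-linear section. Base change it to $A_n$.
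\end{proof}

By (b), a map of sheaves is an equivalence, or is surjective on homotopy sheaves, exactly when the induced map on $\pi_*(-)_0$ is bijective, or surjective. Also, the cardinality of each $\pi_*(\sF_n)$ is at most the size of $\sF$.

\subsection{Bounded below sheaves}
For comparison with what follows, we record a range in which sheaves and spectra agree. It contains the last sentence of Theorem \ref{old}.

\begin{prop}\label{bounded}
The functor $\sO\ot-$ identifies bounded below spectra with the sheaves $\sF$ for which $\sF_0$ is bounded below. It identifies finite spectra with the sheaves for which $f^*\sF$ is perfect.
\end{prop}

\begin{proof}
The spectrum $I$ is $1$-connective. If $X$ is bounded below, then $\varprojlim I_n\ot X\simeq0$, so $X\simeq\Gamma(\sO\ot X)$.

Now let $\sF_0$ be bounded below and put $X=\Gamma(\sF)$. By Proposition \ref{tower}(b), $X$ is bounded below and the connectivity of $X\to\sF_n$ tends to infinity. The zeroth component of $\sO\ot X\to\sF\to\sO\ot\sF_n$ is $\MU\ot X\to\sF_0\to\MU\ot\sF_n$. The second map has fiber $I_n\ot\sF_0$. Letting $n$ grow shows that the first map is an equivalence.

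If $f^*\sF$ is perfect, then so is $\sF_0$, because $\MU$ is an $\MU$-linear retract of $\MP$. Then $X$ is bounded below and $\mathbf Z\ot X\simeq\mathbf Z\ot_{\MU}\sF_0$ is perfect, so $X$ is finite. The converse is clear.
\end{proof}

\subsection{Asymptotic colimits}

\begin{cons}\label{asymptotic}
An \textit{asymptotic sequence} consists of spectra $K_0,K_1,\ldots$, a non-decreasing unbounded sequence $n_i\ge0$, and $A_{n_i}$-linear maps
$$\varphi_i:A_{n_i}\ot K_i\to A_{n_i}\ot K_{i+1}.$$
We also view $\varphi_i$ as a map of spectra $K_i\to A_{n_i}\ot K_{i+1}$. For fixed $n$, all but finitely many $\varphi_i$ can be base changed to $A_n$. We may therefore form the $A_n$-module $\varinjlim_{i\gg0}A_n\ot K_i$. Base change preserves colimits, and a sequential colimit is unchanged by discarding initial terms. So these modules are the components of a sheaf $K_\infty$, the \textit{asymptotic colimit}.
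\end{cons}

The poset $\N$ is freely generated, as an $\infty$-category, by the arrows $i\to i+1$. Together with the cofinality of the diagonal in $\N\times\N$, this gives the following rules.
\begin{enumerate}[label=(A\arabic*)]
\item The sheaf $K_\infty$ is unchanged, up to equivalence, if we discard initial terms, lower the $n_i$ while keeping them unbounded, or replace the $\varphi_i$ by homotopic maps.
\item If the $\varphi_i$ come from maps of spectra $K_i\to K_{i+1}$, then $K_\infty\simeq\sO\ot\varinjlim K_i$. The asymptotic colimit of a termwise tensor product is the tensor product of the asymptotic colimits.
\item Let $g_i:A_{n_i}\ot K_i\to\sG_{n_i}$ be $A_{n_i}$-linear maps to the components of a sheaf $\sG$. A choice of homotopies $g_{i+1}\varphi_i\simeq g_i$ over $A_{n_i}$ determines a map $K_\infty\to\sG$, whose components are the colimits of the $g_i$.
\end{enumerate}

\subsection{Koszul spectra and their duals}
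In terms of the tower, a Koszul spectrum is an infinite tensor product $Z=\bigotimes_iZ_i$ of finite spectra with units $\eta_i:S\to Z_i$, for which there are maps
$$\rho_i:Z_i\to A_{n_i},\qquad\rho_i\eta_i=1,\qquad n_i\to\infty.$$
We may assume that $n_i$ is non-decreasing, by replacing it with $\min_{j\ge i}n_j$. We say that $Z$ has \textit{level $\ge n$} if all $n_i$ can be taken $\ge n$. Trivial factors $Z_i=S$ are allowed, so each skeleton $A_n^{(k)}$ is a Koszul spectrum of level $\ge n$.

\begin{remark}\label{fusion}
Finite tensor products of Koszul spectra of level $\ge n$ are Koszul spectra of level $\ge n$. If $Z^j$ is a Koszul spectrum of level $\ge j$ for each $j\in\N$, then $\bigotimes_jZ^j$ is also a Koszul spectrum. Indeed, for each $n$, only finitely many of its factors have $n_i\le n$. Its unit factors through the unit of every $Z^j$.
\end{remark}

\begin{prop}\label{dual}
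For every Koszul spectrum $Z$ there are a countable sheaf $\sP$ and a map $b:\sP\ot Z\to\sO$ such that the zeroth component of $\varepsilon:=b\circ(\id\ot\eta):\sP\to\sO$ has a section.
\end{prop}

\begin{proof}
Let $u_i:S\to A_{n_i}\ot DZ_i$ correspond to $\rho_i$, and put $Z_{<i}=Z_0\ot\cdots\ot Z_{i-1}$. Define $\sP$ as the asymptotic colimit of the spectra $DZ_{<i}$ along the maps $\id\ot u_i$. By (A2), $\sP\ot Z$ is the asymptotic colimit of the spectra $DZ_{<i}\ot Z_{<i}$ along the maps $\id\ot u_i\ot\eta_i$.

The evaluation maps $DZ_{<i}\ot Z_{<i}\to S$ are compatible with these transition maps, because $u_i$ evaluates on $\eta_i$ to $\rho_i\eta_i=1$. By (A3) they define $b$. The term $DZ_{<0}=S$ gives an element $e\in\pi_0(\sP_0)$, and $\varepsilon(e)=1$.
\end{proof}

\section{Generators of the category of quasi-coherent sheaves}

For a function $m:\N\to\N$, consider the Koszul spectrum
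$$Z(m)=\bigotimes_{n\ge0}A_n^{(m(n))},$$
where $\rho_n$ is the inclusion of the skeleton into $A_n$. Let $\sP(m)$ and $e\in\pi_0(\sP(m)_0)$ be as in the proof of Proposition \ref{dual}. Both the upper and the lower bound on the size of a generator come from this family.

\subsection{Enough vector bundles}

\begin{theorem}\label{upper}
Each $\sP(m)$ is a vector bundle of at most countable rank. Let $\mathcal D$ be a set of functions such that every function $\N\to\N$ is everywhere bounded by a member of $\mathcal D$. Then every sheaf receives a map, surjective on homotopy sheaves, from a direct sum of shifts of the $\sP(m)$ with $m\in\mathcal D$. In particular, these sheaves generate $\Q$.
\end{theorem}

\begin{proof}
Put $K_n=DZ(m)_{<n}$. Over $\MU$, the transition map $\id\ot u_n$ is split injective, with cofiber $\MU\ot K_n\ot D(A_n^{(m(n))}/S)$. This is a finite free module on even generators, since all cells involved are even. So $\sP(m)_0$ is free on countably many even generators, and the first claim follows.

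Let $\sF$ be a sheaf and $z\in\pi_0(\sF_0)$. We choose $m(0),m(1),\ldots$ and maps of spectra $g_n:K_n\to\sF_n$ inductively, starting with $g_0=z$. Given $g_n$, the map $\sigma_ng_n:K_n\to A_n\ot\sF_{n+1}$ has finite source. It therefore lifts to $A_n^{(k)}\ot\sF_{n+1}$ for some $k$. Put $m(n)=k$, and let
$$g_{n+1}:K_{n+1}=K_n\ot DA_n^{(k)}\to\sF_{n+1}$$
be adjoint to the lift. Then $(A_n\ot g_{n+1})\circ(\id\ot u_n)\simeq\sigma_ng_n$. Composing with $A_n\ot\sF_{n+1}\to\sF_n$ gives back $g_n$. So (A3) provides a map $\sP(m)\to\sF$ sending $e$ to $z$.

Choose $m'\in\mathcal D$ with $m'\ge m$. The duals of the inclusions of skeleta preserve the elements $u_n$. By (A3) they give a map $\sP(m')\to\sP(m)$ preserving $e$. Thus $z$ is in the image of a map from $\sP(m')$. Apply this to all homogeneous elements of $\pi_*(\sF_0)$ and take the direct sum.
\end{proof}

\begin{corollary}\label{ind}
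Let $\Q^{\mathrm c}\subseteq\Q$ consist of the countable sheaves. Then $\Q\simeq\Ind_{\aleph_1}(\Q^{\mathrm c})$. Hence colimit-preserving functors from $\Q$ to a presentable $\infty$-category correspond to functors from $\Q^{\mathrm c}$ which preserve countable colimits.
\end{corollary}

\begin{proof}
The components of a countable sheaf are $\aleph_1$-compact modules. Countable limits of spaces commute with $\aleph_1$-filtered colimits, so countable sheaves are $\aleph_1$-compact. They are closed under shifts and countable colimits, and they generate by Theorem \ref{upper}. This proves the first claim. The second follows from \cite[Propositions 5.3.5.10 and 5.5.1.9]{HTT}.
\end{proof}

\subsection{Sheaves without global sections}
Write $X^\vee$ for the Brown--Comenetz dual of a spectrum $X$, so that $\pi_n(X^\vee)=\mathrm{Hom}(\pi_{-n}X,\mathbf Q/\mathbf Z)$. We use one classical computation: $\mathrm{BP}\ot S^\vee\simeq0$ at every prime \cite[Section 3]{Ravenel}, \cite[Section 7]{HP}. The spectrum $S/p$ has finite homotopy groups, so it is the Brown--Comenetz dual of $D(S/p)\ot S^\vee$. Consequently
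\begin{equation}\label{vanishing}
\map(\MU,S/p)\simeq0.
\end{equation}

\begin{lemma}\label{functional}
For each prime $p$ there is a colimit-preserving functor $\Lambda:\Q\to\Sp$ with $\Lambda(\sF)^\vee\simeq\map(\sF,\sO/p)$. The spectrum $\Lambda(\sF)$ is $\MU$-acyclic, and the cardinality of $\pi_*\Lambda(\sF)$ is at most the size of $\sF$.
\end{lemma}

\begin{proof}
Put $\Lambda(\sF)=\varinjlim_n\sF_n\ot_{A_n}(A_n/p)^\vee$, with transition maps
$$\sF_n\ot_{A_n}(A_n/p)^\vee\simeq\sF_{n+1}\ot_{A_{n+1}}(A_n/p)^\vee\to\sF_{n+1}\ot_{A_{n+1}}(A_{n+1}/p)^\vee.$$
This functor preserves colimits. The homotopy groups of $A_n/p$ are finite, so $(A_n/p)^{\vee\vee}\simeq A_n/p$. Therefore
$$\Lambda(\sF)^\vee\simeq\varprojlim_n\map_{A_n}(\sF_n,A_n/p)\simeq\map(\sF,\sO/p).$$
For an infinite cardinal $\kappa$, the spectra with at most $\kappa$ homotopy classes are closed under tensor products and countable colimits. The bar construction then gives the cardinality bound. Finally,
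$$(\MU\ot\Lambda(\sF))^\vee\simeq\map(\MU\ot\sF,\sO/p)\simeq\map(\sO\ot\sF_0,\sO/p)\simeq\map(\sF_0,S/p).$$
This vanishes by \eqref{vanishing}, since $\sF_0$ is an $\MU$-module.
\end{proof}

\begin{lemma}\label{kill}
Let $E$ be an $\MU$-acyclic spectrum with $|\pi_*E|<\dd$. Then $Z(m)\ot E\simeq0$ for some function $m$.
\end{lemma}

\begin{proof}
Consider all pairs consisting of a finite sequence $(k_0,\ldots,k_{r-1})$ and a class
$$y\in\pi_*\big(A_0^{(k_0)}\ot\cdots\ot A_{r-1}^{(k_{r-1})}\ot E\big).$$
There are fewer than $\dd$ such pairs. For each $n$ we have $A_n\ot E\simeq0$. So there is an integer $g_y(n)$ such that tensoring with $S\to A_n^{(k)}$ kills $y$ whenever $k\ge g_y(n)$.

By the definition of $\dd$, some function $m$ is not eventually bounded by any $g_y$. Every class in $\pi_*(Z(m)\ot E)$ comes from some $y\in\pi_*(Z(m)_{<r}\ot E)$. Choose $n\ge r$ with $m(n)>g_y(n)$. Then $y$ maps to zero in $Z(m)_{<n+1}\ot E$.
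\end{proof}

\begin{theorem}\label{lower}
Let $\sF$ be a sheaf of size $<\dd$ and let $p$ be a prime. There are a sheaf $\sG$ with $\map(\sF,\sG)\simeq0$ and a map $\sG\to\sO/p$ which is surjective on homotopy sheaves. The least size of a generator of $\Q$ is $\dd$.
\end{theorem}

\begin{proof}
By Lemmas \ref{functional} and \ref{kill}, we can choose $m$ with $Z(m)\ot\Lambda(\sF)\simeq0$. Let $\sG=\Hom(Z(m),\sO/p)$ be the cotensor in $\Q$. Then
$$\map(\sF,\sG)\simeq\map(Z(m)\ot\sF,\sO/p)\simeq(Z(m)\ot\Lambda(\sF))^\vee\simeq0.$$
The unit of $Z(m)$ induces a map $\sG\to\sO/p$. The pairing $b$, reduced modulo $p$, is adjoint to a map $\sP(m)\to\sG$. The composite $\sP(m)\to\sO/p$ is the reduction of $\varepsilon$, which is surjective on homotopy sheaves. So $\sG\to\sO/p$ is surjective on homotopy sheaves, and $\sG\neq0$.

Thus no sheaf of size $<\dd$ generates. On the other hand, if $|\mathcal D|=\dd$ in Theorem \ref{upper}, then $\bigoplus_{m\in\mathcal D}\sP(m)$ is a generator of size $\dd$.
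\end{proof}

\begin{corollary}\label{noneffective}
There is a non-zero sheaf $\sG$ with $\Gamma(\sG)\simeq0$. Some vector bundle $\sP(m)$ lies outside the localizing subcategory generated by $\sO$, and so is not of the form $\sO\ot X$.
\end{corollary}

\begin{proof}
Take $\sF=\sO$ in the preceding proof. Every object of that localizing subcategory maps trivially to $\sG$, while $\sP(m)$ does not.
\end{proof}

\begin{remark}
The sheaf $\sG$ is not concentrated at infinite height. It surjects onto $\sO/p$, so it is already non-zero on the locus of height $\le1$ at $p$.
\end{remark}

\section{Universal property of quasi-coherent sheaves}

We have seen that colimits of spectra do not produce all sheaves. We now show that limits of Cauchy towers produce all the countable ones.

\subsection{Comparison with spectra after tensoring with a Koszul spectrum}

\begin{lemma}\label{presentation}
Every countable sheaf $\sF$ is the asymptotic colimit of a sequence of finite spectra $K_i$, with $n_i=i$.
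\end{lemma}

\begin{proof}
We construct finite spectra $K_i$ and maps $g_i:K_i\to\sF_i$, starting with $K_0=0$. Given $g_i$, write the spectrum $\sF_{i+1}$ as a filtered colimit of finite spectra. For a sufficiently late stage $g_{i+1}:K_{i+1}\to\sF_{i+1}$, the map $\sigma_ig_i$ lifts to $\varphi_i:K_i\to A_i\ot K_{i+1}$. By (A3) we obtain a map $K_\infty\to\sF$. It is an equivalence if $\varinjlim\MU_*(K_i)\to\pi_*(\sF_0)$ is bijective.

The map $\MU_*(\sF_{i+1})\to\pi_*(\sF_0)$ has a section induced by $\sigma_i$. So by passing to a later stage $K_{i+1}$, we can put any finitely many elements of $\pi_*(\sF_0)$ in the image of $\MU_*(K_{i+1})$.

By construction, the composite $\MU_*(K_i)\to\MU_*(K_{i+1})\to\MU_*(\sF_{i+1})$ factors through $\pi_*(\sF_0)$. So by passing to a later stage again, we can make any finitely many elements of the kernel of $\MU_*(K_i)\to\pi_*(\sF_0)$ vanish in $\MU_*(K_{i+1})$.

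Enumerate $\pi_*(\sF_0)$, and enumerate each of these countable kernels as it arises. At step $i$, hit the first $i$ elements of $\pi_*(\sF_0)$, and kill the images of the first $i$ elements of every kernel constructed so far. The map on colimits is then bijective.
\end{proof}

\begin{prop}\label{objects}
Let $\sF$ be a countable sheaf and $n\ge0$. There are a Koszul spectrum $Z$ of level $\ge n$ and a countable spectrum $X$ with $Z\ot\sF\simeq\sO\ot X$.
\end{prop}

\begin{proof}
Present $\sF$ as in Lemma \ref{presentation}, and discard the terms with $i<2n+1$. Put $l_i=\lfloor(i-1)/2\rfloor\ge n$, and let $\psi_i:K_i\to A_{l_i}\ot K_{i+1}$ be the reduction of $\varphi_i$. Inserting the unit in the first or the second position gives two maps
$$K_i\rightrightarrows A_{l_i}\ot A_{l_i}\ot K_{i+1},$$
which are homotopic by Lemma \ref{two units}(b).

Write the second copy of $A_{l_i}$ as the colimit of its skeleta. Since $K_i$ is finite, there are a skeleton $Z_i$ of $A_{l_i}$ and a lift $h_i:K_i\to Z_i\ot K_{i+1}$ of $\psi_i$ such that
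$$1\ot h_i\simeq\eta_i\ot\psi_i:K_i\to A_{l_i}\ot Z_i\ot K_{i+1}.$$
Let $Z=\bigotimes_iZ_i$. By (A1) and (A2), $Z\ot\sF$ is the asymptotic colimit of the spectra $Z_{<i}\ot K_i$ along the maps $\id\ot\eta_i\ot\psi_i$. These are homotopic to the base changes of the maps of spectra $\id\ot h_i$. Hence $Z\ot\sF\simeq\sO\ot X$, where $X$ is the colimit along the latter maps.
\end{proof}

To treat morphisms, put
$$N(W,X)=\fib\big(\map(W,X)\to\map(\sO\ot W,\sO\ot X)\big).$$

\begin{prop}\label{maps}
Let $W$ and $X$ be countable spectra and $n\ge0$. Every element of $\pi_*N(W,X)$ maps to zero in $\pi_*N(W,Z\ot X)$ for some Koszul spectrum $Z$ of level $\ge n$.
\end{prop}

\begin{proof}
By Proposition \ref{tower}(a), $N(W,X)\simeq\varprojlim_k\map(W,I_k\ot X)$. Write $W=\varinjlim W_j$ with $W_j$ finite, and put $k_j=2^j-1$. Passing to the diagonal gives
$$N(W,X)\simeq\varprojlim_jE_j(X),\qquad E_j(X)=DW_j\ot I_{k_j}\ot X.$$
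Let $t$ denote the transition maps. By Lemma \ref{two units}(a), the composite $E_{j+1}(X)\to E_j(X)\to E_j(A_{k_j}\ot X)$ is zero.

Take any sequence $a_j\in\pi_*E_j(X)$. Since $E_j$ preserves colimits, $t(a_{j+1})$ vanishes in $E_j(Z_j\ot X)$ for some skeleton $Z_j$ of $A_{k_j}$. The Koszul spectrum $Z=\bigotimes_{j\ge n}Z_j$ has level $\ge n$, and the sequence $(t(a_{j+1}))_j$ is eventually zero in $\prod_j\pi_*E_j(Z\ot X)$.

If $(a_j)$ belongs to $\varprojlim\pi_*E_j(X)$, it equals $(t(a_{j+1}))$, so it maps to zero. In general, $(a_j)$ and $(t(a_{j+1}))$ have the same class in $\varprojlim^1\pi_*E_j(X)$, so that class maps to zero. Apply these two observations in succession to the Milnor sequence for $\pi_*N(W,X)$.
\end{proof}

\begin{remark}\label{simultaneous}
By the long exact sequence, Proposition \ref{maps} has two consequences. Any map $\sO\ot W\to\sO\ot X$ comes from a map of spectra after composition with a suitable $\eta:X\to Z\ot X$. Two maps $W\to X$ which become homotopic in $\Q$ become homotopic in $\Sp$ after such a composition. The level of $Z$ can be prescribed. So by Remark \ref{fusion}, a single $Z$ serves for any countable list of such problems.
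\end{remark}

\begin{corollary}\label{copairing}
In Proposition \ref{dual}, there are a Koszul spectrum $Z'$ and a map $c:\sO\to Z'\ot\sP$ with $(\id\ot\varepsilon)\circ c\simeq\eta$.
\end{corollary}

\begin{proof}
Let $d:\sO\to\sE$ be the cofiber of $\varepsilon$. Its zeroth component is zero. By Proposition \ref{objects} and Remark \ref{simultaneous}, there are a Koszul spectrum $Z''$ and an equivalence $Z''\ot\sE\simeq\sO\ot X$ under which $\eta d$ comes from a class $x\in\pi_0X$. This class vanishes in $\MU_*(X)$, hence in $\pi_*(A_0^{(k)}\ot X)$ for some $k$. Put $Z'=A_0^{(k)}\ot Z''$. Then $\sO\to Z'\ot\sO\to Z'\ot\sE$ is zero, which gives the lift $c$.
\end{proof}

\subsection{Null towers and Cauchy towers}
Let $\C$ be a stable $\infty$-category with countable colimits. Write $\Tow(\C)\subseteq\Pro(\C)$ for the full stable subcategory of towers, so that $\map(X,Y)=\varprojlim_n\varinjlim_k\map(X_k,Y_n)$. Call a map $X\to Y$ \textit{weakly zero} if each composite $X\to Y\to Y_n$ is zero.

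\begin{lemma}\label{formal}
Null towers and Cauchy towers form stable subcategories of $\Tow(\C)$. Let $X$ be a tower and $Z$ a Koszul spectrum.
\begin{enumerate}[label=(\alph*)]
\item If $\eta:X\to Z\ot X$ is weakly zero, then $X$ is null.
\item If $\eta$ differs by a weakly zero map from a map factoring through a constant tower, then $X$ is Cauchy.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X'\to X\to X''$ be a cofiber sequence, and suppose the units of $Z'$ and $Z''$ act by zero on $X'$ and $X''$ respectively. Then $X\to Z'\ot X$ factors through $X''$, so $X\to Z''\ot Z'\ot X$ is zero. This treats null towers. The same argument in the Verdier quotient $\Tow(\C)/\C$ treats Cauchy towers.

A composite $X\to Y\to Y'$ of weakly zero maps is zero. Indeed, the first lies in the subgroup $\varprojlim^1\pi_1\map(X,Y_n)$. After reindexing, the second is a levelwise map with zero components, so it annihilates that subgroup.

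Now suppose that $\delta=\eta-\theta$ is weakly zero. Then $(Z\ot\delta)\circ\delta=0$. Expanding this writes the unit $X\to Z\ot Z\ot X$ as a sum of maps factoring through $\theta$ or $Z\ot\theta$. This proves (a) and (b).
\end{proof}

\begin{prop}\label{complete}
Every $\Q$-module $\C$ in $\PrL$ is Koszul complete.
\end{prop}

\begin{proof}
Given a Koszul spectrum $Z$, choose $\sP,b,\varepsilon,Z',c$ as in Proposition \ref{dual} and Corollary \ref{copairing}. Let $\Hom(\sP,-)$ be right adjoint to $\sP\ot-:\C\to\C$. There are natural transformations
\begin{equation}\label{sandwich}
Y\xrightarrow{\ \eta\ }Z\ot Y\longrightarrow\Hom(\sP,Y)\longrightarrow Z'\ot Y.
\end{equation}
The second is adjoint to $b$. The third is $c$ followed by evaluation. The composite of the first two is induced by $\varepsilon$, and the composite of all three is the unit of $Z'$.

For (C1), let $T\to Z\ot T$ be zero and put $L=\varprojlim T$. Since $\Hom(\sP,-)$ preserves limits, the map $L\to\Hom(\sP,L)$ is zero. That is, $\varepsilon\ot L=0$. So $L\to\sE\ot L$ has a retraction, where $\sE=\cofib(\varepsilon)$. Every map in the sequence
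$$L\to\sE\ot L\to\sE^{\ot2}\ot L\to\cdots$$
then has a retraction, so $L$ is a retract of $(\varinjlim_r\sE^{\ot r})\ot L$. But $\varinjlim_r\sE^{\ot r}\simeq0$, because the transition maps vanish on zeroth components. Hence $L\simeq0$.

For (C2), let $X$ be Cauchy and put $T=\cofib(\varprojlim X\to X)$. Then $T$ is Cauchy with limit zero. Choose $Z$ so that $T\to Z\ot T$ factors through a constant tower $U$. The composite $U\to Z\ot T\to\Hom(\sP,T)$ is zero, because its target has limit zero. By \eqref{sandwich}, the unit $T\to Z'\ot T$ is zero.
\end{proof}

\begin{lemma}\label{sums}
Let $\C$ be Koszul complete. Let $X^\alpha$ be a family of towers in $\C$ whose levelwise direct sum $X$ is Cauchy. Then $\bigoplus_\alpha\varprojlim X^\alpha\to\varprojlim X$ is an equivalence.
\end{lemma}

\begin{proof}
Form $T(X)=\cofib(\varprojlim X\to X)$ levelwise. By (C2), there are a Koszul spectrum $Z$ and a function $n\mapsto n'$ such that all the maps $T(X)_{n'}\to Z\ot T(X)_n$ are zero. Each $T(X^\alpha)$ is a levelwise retract of $T(X)$, so the same $Z$ and $n'$ work for it, and hence for the direct sum. Thus the cofiber of $\bigoplus_\alpha\varprojlim X^\alpha\to X$ is null by Lemma \ref{formal}(a). Its limit vanishes by (C1).
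\end{proof}

\subsection{Countable sheaves as Cauchy towers}
In this subsection, towers of spectra are taken in the $\infty$-category of countable spectra. For such a tower $X$, put $\Phi(X)=\varprojlim_n\sO\ot X_n$.

Suppose that $X$ is Cauchy. By Proposition \ref{complete} for $\C=\Q$, the cofiber $\sT$ of $\Phi(X)\to\sO\ot X$ is null. The unit of a Koszul spectrum has a retraction over $\MU$, by Proposition \ref{dual}. So the zeroth components of $\sT$ form a zero pro-object. It follows that $\Phi(X)_0$ is a retract of some $\MU\ot X_n$, and therefore $\Phi(X)$ is countable.

\begin{lemma}\label{reflect}
Let $X$ be a tower of countable spectra. If $\sO\ot X$ is null, or Cauchy, then so is $X$.
\end{lemma}

\begin{proof}
If $\sO\ot X$ is null, then for some $Z$ and suitable $n'\ge n$, the maps $X_{n'}\to Z\ot X_n$ become zero in $\Q$. By Remark \ref{simultaneous}, they all become zero in $\Sp$ after enlarging $Z$. Apply Lemma \ref{formal}(a).

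If $\sO\ot X$ is Cauchy, the constant tower in the definition may be taken to be some $\sO\ot X_k$. We obtain maps $\beta_n:\sO\ot X_k\to\sO\ot Z\ot X_n$ satisfying two countable lists of relations in the homotopy category. First, they are compatible with the transition maps. Second, each $\beta_n$ agrees with $\eta$ after restriction to some $\sO\ot X_{n'}$.

Enlarge $Z$ once so that the $\beta_n$ come from maps of spectra, and again so that the relations hold for those maps. By the Milnor sequence, they lift to a map $X_k\to Z\ot X$. Apply Lemma \ref{formal}(b).
\end{proof}

\begin{lemma}\label{approximation}
Let $X$ be a Cauchy tower of countable spectra, $\sF$ a countable sheaf, and $\phi:\Phi(X)\to\sF$ a map. There are a Cauchy tower $Y$ of countable spectra, a map $g:X\to Y$, and an equivalence $\sF\simeq\Phi(Y)$ which identifies $\phi$ with $\Phi(g)$.
\end{lemma}

\begin{proof}
Choose a Koszul spectrum $Z_X$ whose unit acts by zero on $\sT=\cofib(\Phi(X)\to\sO\ot X)$. Define an exact functor of a countable spectrum $U$ by
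$$\Pi(U)=\map(X,U)\times_{\map(\Phi(X),\,\sO\ot U)}\map(\sF,\sO\ot U).$$
The fiber $N'(U)$ of the projection $\Pi(U)\to\map(\sF,\sO\ot U)$ sits in a fiber sequence
$$\varinjlim_kN(X_k,U)\to N'(U)\to\map(\sT,\sO\ot U).$$
Homotopy classes on the right are killed by $U\to Z_X\ot U$. Combining this with Proposition \ref{maps} gives:
\begin{itemize}
\item[($*$)] Each element of $\pi_*N'(U)$ vanishes in $\pi_*N'(Z'\ot Z_X\ot U)$ for some Koszul spectrum $Z'$, whose level can be prescribed.
\end{itemize}

We construct a tower $(Y_r)$ with compatible points $y_r\in\Omega^\infty\Pi(Y_r)$, starting from $Y_0=0$. Given $y_r$, let $v_r:\sF\to\sO\ot Y_r$ be its second coordinate, and let $\sE^r$ be the cofiber of $v_r$. By Proposition \ref{objects} and Remark \ref{simultaneous}, choose $Z$ of level $\ge r$ and an equivalence $Z\ot\sE^r\simeq\sO\ot U$ such that
$$\sO\ot Y_r\to\sE^r\xrightarrow{\ \eta\ }Z\ot\sE^r\simeq\sO\ot U$$
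comes from a map of spectra $\kappa:Y_r\to U$.

The second coordinate of $\kappa_*y_r$ has a canonical nullhomotopy $\nu$, coming from the cofiber sequence. The pair $(\kappa_*y_r,\nu)$ is a point of $\Omega^\infty N'(U)$. Using ($*$), tensor both $Z$ and $U$ with $Z'\ot Z_X$, where $Z'$ has level $\ge r$, so that this point becomes null. Now $Z$ has the form $Z_X\ot Z^r$ with $Z^r$ of level $\ge r$, and $\nu$ lifts to a nullhomotopy of $\kappa_*y_r$.

Put $Y_{r+1}=\fib(\kappa)$. The lifted nullhomotopy defines $y_{r+1}$ over $y_r$, and its second coordinate is the lift of $v_r$ determined by $\nu$. Taking cofibers gives a fiber sequence
\begin{equation}\label{error}
\sE^{r+1}\to\sE^r\xrightarrow{\ \eta\ }Z_X\ot Z^r\ot\sE^r.
\end{equation}
This completes the induction. The resulting point of $\varprojlim_r\Omega^\infty\Pi(Y_r)$ is a map $g:X\to Y$ together with a commutative square in $\Tow(\Q)$
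$$\begin{tikzcd}
\Phi(X)\ar{r}\ar{d}[swap]{\phi}&\sO\ot X\ar{d}{g}\\
\sF\ar{r}{v}&\sO\ot Y.
\end{tikzcd}$$
By \eqref{error}, the unit of the Koszul spectrum $Z_X\ot\bigotimes_rZ^r$ is weakly zero on the tower $\cofib(v)=(\sE^r)$. So $\cofib(v)$ is null. Hence $\sO\ot Y$ is Cauchy, and so is $Y$ by Lemma \ref{reflect}. By (C1), $v$ induces an equivalence $\sF\simeq\Phi(Y)$. Taking limits in the square identifies $\phi$ with $\Phi(g)$.
\end{proof}

Let $\mathcal T$ be the Verdier quotient of the Cauchy towers of countable spectra by the null towers.

\begin{theorem}\label{model}
The functor $\Phi$ induces an equivalence $\mathcal T\simeq\Q^{\mathrm c}$. Consequently $\Q\simeq\Ind_{\aleph_1}(\mathcal T)$.
\end{theorem}

\begin{proof}
The exact functor $\Phi$ annihilates null towers by (C1), so it descends to $\mathcal T$. If $\Phi(X)\simeq0$, then $\sO\ot X$ is null by (C2), and $X$ is null by Lemma \ref{reflect}. So $\Phi$ is conservative on $\mathcal T$. It is essentially surjective by Lemma \ref{approximation} with $X=0$. It remains to show that it is full and faithful on homotopy categories.

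Given $\phi:\Phi(X)\to\Phi(X')$, apply Lemma \ref{approximation} to $(\phi,\id):\Phi(X\oplus X')\to\Phi(X')$. We get $(g,h):X\oplus X'\to Y$ with $\Phi(h)$ invertible. Then $h$ is invertible in $\mathcal T$, and $\phi=\Phi(h^{-1}g)$.

Finally, let $g:X\to Y$ satisfy $\Phi(g)=0$, and let $q:Y\to\cofib(g)$ be the canonical map. Then $\Phi(q)$ has a retraction, which by fullness is of the form $\Phi(r)$. By conservativity $rq$ is invertible. Since $rqg=0$, we get $g=0$.
\end{proof}

\begin{remark}\label{coproducts}
Let $\sF^j$, for $j\in\N$, be countable sheaves. Run the proof of Lemma \ref{approximation} for each $\sF^j$, with $X=0$ and $Z_X=S$, choosing $Z^r$ of level $\ge j+r$. This gives towers $Y^j$ with $\Phi(Y^j)\simeq\sF^j$. The tensor product of all the Koszul spectra used is again a Koszul spectrum.

Let $Y$ be the levelwise sum of the $Y^j$. By \eqref{error}, the cofiber of $\bigoplus_j\sF^j\to\sO\ot Y$ is null. Hence $Y$ is Cauchy and $\Phi(Y)\simeq\bigoplus_j\sF^j$. Every countable coproduct in $\mathcal T$ can therefore be represented by a levelwise sum which is Cauchy.
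\end{remark}

\subsection{Modules over the category of quasi-coherent sheaves}

\begin{theorem}\label{universal}
A presentable stable $\infty$-category $\C$ admits a $\Q$-module structure in $\PrL$ if and only if it is Koszul complete. In that case the structure is essentially unique, and evaluation at $\sO$ is an equivalence $\Fun^{\mathrm L}(\Q,\C)\simeq\C$.
\end{theorem}

\begin{proof}
Every $\Q$-module is Koszul complete by Proposition \ref{complete}.

Let $\C$ be Koszul complete. To a Cauchy tower $X$ of countable spectra, assign the exact endofunctor $c\mapsto\varprojlim_nX_n\ot c$ of $\C$. It vanishes when $X$ is null, by (C1). It preserves all direct sums by Lemma \ref{sums}, since $X\ot c$ is Cauchy for every $c$. We obtain an exact functor $\mathcal T\to\Fun^{\mathrm L}(\C,\C)$. This preserves countable coproducts by Remark \ref{coproducts} and Lemma \ref{sums}. By Theorem \ref{model} and Corollary \ref{ind}, it extends to a colimit-preserving functor
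$$\alpha_\C:\Q\to\Fun^{\mathrm L}(\C,\C),\qquad\alpha_\C(\sO)\simeq\id.$$
In particular, $\C$ is a retract of $\Q\ot\C$ in $\PrL$.

Suppose that $\C$ already has a $\Q$-module structure. For $X$ Cauchy, the cofiber of $\Phi(X)\ot c\to X\ot c$ is null. So the natural map $\Phi(X)\ot c\to\varprojlim_nX_n\ot c$ is an equivalence. Thus the action functor $\Q\to\Fun^{\mathrm L}(\C,\C)$ agrees with $\alpha_\C$ on $\Q^{\mathrm c}$, and hence on all of $\Q$. It is therefore independent of the module structure.

Apply this to the two module structures on $\Q\ot\Q$, and evaluate at the unit object. We find that the two inclusions $i_1,i_2:\Q\to\Q\ot\Q$ are equivalent functors. Let $\mu:\Q\ot\Q\to\Q$ be the multiplication. Then $\mu i_1\simeq\id$, and naturally in $\sF$ and $\sG$ we have
$$i_1\mu(\sF\boxtimes\sG)\simeq i_1(\sF)\ot i_1(\sG)\simeq i_1(\sF)\ot i_2(\sG)\simeq\sF\boxtimes\sG.$$
So $\mu$ is an equivalence, and $\Q$ is an idempotent algebra in $\PrL$.

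By \cite[Proposition 4.8.2.10]{HA}, the forgetful functor from $\Q$-modules to $\PrL$ is then fully faithful. Its image consists of those $\C$ for which $\C\to\Q\ot\C$ is an equivalence. This gives uniqueness. The image is closed under retracts, so it contains every Koszul complete $\C$.

Full faithfulness also identifies the space of colimit-preserving functors $\Q\to\C$ with the space of $\Q$-linear ones, which is $\C^\simeq$. Applying this to $\Fun(\Delta^1,\C)$ as well proves the last assertion.
\end{proof}

\begin{corollary}\label{nondualizable}
The presentable stable $\infty$-category $\Q$ is not dualizable. In particular, it is not compactly generated.
\end{corollary}

\begin{proof}
Suppose that $\Q$ has a dual $\Q'$, and let $u':\Q'\to\Sp$ be dual to the unit $u:\Sp\to\Q$. Since $\Q$ is idempotent, base change to $\Q$ inverts $u$, and hence also its dual $u'$. Both $\Q'$ and $\Q$ are $\Q$-modules, so $uu':\Q'\to\Q$ is an equivalence. Then $u$ is essentially surjective, contradicting Corollary \ref{noneffective}.
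\end{proof}

\end{document}
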